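\documentclass[amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A Lovelock Theorem for Teleparallel Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The teleparallel equivalent of Lovelock gravity shows that a Lagrangian may contain derivatives of the torsion and still give second-order field equations. We find all the teleparallel theories with second-order equations, in every dimension $D\geq 3$. First, we construct an explicit family of such Lagrangians, and then we prove that it is complete. The most general theory is an arbitrary function of the torsion tensor plus a linear combination of finitely many polynomial invariants. There is no such invariant in three dimensions. There is exactly one in four dimensions, which is cubic in the torsion and has no metric counterpart. There are nine in five dimensions, one of which is the Gauss-Bonnet term. The field equations have degree at most $(2D-1)/3$ in the second derivatives of the vielbein, and every integer degree up to this bound occurs.
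\end{abstract}
\maketitle

\section{Introduction}

Lovelock gravity owes its place among higher-curvature theories to two facts \cite{Lovelock}. Its Lagrangians give second-order equations for the metric, and no other covariant metric theory does. The second fact, Lovelock's theorem, turns a list of examples into a classification.

Gravity can also be described by a vielbein and a flat metric-compatible connection with torsion, as in the teleparallel equivalent of general relativity (TEGR) \cite{Hayashi,Review}. Lovelock's theorem does not apply there. The torsion contains only first derivatives of the vielbein, so any function of it gives second-order equations. This is the case for $f(T)$ gravity \cite{Ferraro}, for its extension to the three quadratic invariants \cite{BBK}, and for the purely gravitational sector of teleparallel Horndeski gravity \cite{BDL}. In all these theories the second derivatives of the vielbein enter linearly.

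Second-order equations of higher degree require derivatives of the torsion in the Lagrangian. Kofinas and Saridakis obtained the teleparallel equivalent of Gauss-Bonnet gravity \cite{Kofinas}, and Gonz\'alez and V\'asquez obtained that of every Lovelock term \cite{GV}, see also \cite{Astudillo}. Later work added nonmetricity to the Gauss-Bonnet case \cite{Armaleo} and considered arbitrary functions of the Lovelock torsion invariants \cite{GRV}. For a generic function the latter theories are of higher order, as their Friedmann equations show. Uniqueness results exist within restricted classes. Among the $f(T,B)$ models only $f(T)$ gravity is of second order \cite{BBW}. For an independent connection, the Lagrangians built without the Hodge dual have been listed \cite{Mardones,Martinez}, and Ref.~\cite{Martinez} stresses that these lists omit second-order theories. To our knowledge, the most general second-order teleparallel theory has not been determined, even in four dimensions.

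The purpose of this work is to determine it in every dimension $D\geq3$. We prove that any Lagrangian built from the torsion and any finite number of its derivatives, whose field equations are of second order, is equivalent to
\begin{equation}\label{main}
\mathcal{L}=f(T^a{}_{bc})\,\vol+\sum_{i=1}^{n_D}\alpha_i\,\G_i~.
\end{equation}
Here $f$ is an arbitrary Lorentz-invariant function, the $\alpha_i$ are constants, and the $\G_i$ are finitely many polynomial Lagrangians, all obtained from one formula. We express $n_D$ in terms of Young diagrams and find $n_3=0$, $n_4=1$ and $n_5=9$. The Lagrangians of Ref.~\cite{GV} account for $[(D-3)/2]$ of these couplings, that is, for none in four dimensions and for one in five.

Several of our tools come from the study of Galileons. Flat-space Lagrangians for several gauge fields, contracted with two Levi-Civita symbols, were constructed in \cite{DDE}, and anticommuting variables were used for such contractions in \cite{CKRS}. The cancellation of third derivatives in our family is modeled on that of the generalized scalar Galileon \cite{DGSZ}. The polynomial dependence of second-order variational equations on second derivatives is classical \cite{AD}. The Helmholtz conditions were used in \cite{DGMW} to exclude Galileons of a single gauge vector, and two-column Young diagrams were used in \cite{DGMS} to classify single $p$-form equations that contain only second derivatives. What we add is a generally covariant family for the vielbein and the proof that it is complete when arbitrary dependence on first derivatives is allowed.

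Sections II and III recall Lovelock gravity and its teleparallel equivalent, and define the class of theories. In Sec.~IV we construct the Lagrangians, prove the theorem and apply it in low dimensions. Section V contains the conclusions, and two calculations are given in the appendices.

\section{Lovelock Gravity}

Let $e^a$, $a=1,\dots,D$, be the vielbein, with $e^1$ timelike, and let $\bar R^{ab}$ be the curvature 2-form of the Levi-Civita connection $\bar\omega^{ab}$. The Lovelock term of order $n$ is
\begin{equation}\label{lovelock}
\bar{\mathcal L}_{(n)}=\epsilon_{a_1\cdots a_D}\bar R^{a_1a_2}\wedge\cdots\wedge\bar R^{a_{2n-1}a_{2n}}\wedge e^{a_{2n+1}}\wedge\cdots\wedge e^{a_D}\equiv\bar R^n\wedge E^{D-2n}~,
\end{equation}
where the last expression is the shorthand of Ref.~\cite{GV}. For $n<D/2$ its contribution to the field equations is proportional to
\begin{equation}
\epsilon_{aa_1\cdots a_{D-1}}\bar R^{a_1a_2}\wedge\cdots\wedge\bar R^{a_{2n-1}a_{2n}}\wedge e^{a_{2n+1}}\wedge\cdots\wedge e^{a_{D-1}}~,
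\end{equation}
which has degree exactly $n$ in the second derivatives of the vielbein. Thus, in a metric theory this degree is at most $(D-1)/2$.

\section{Teleparallel Equivalent of Lovelock Gravity}

In teleparallel geometry the spin connection $\omega^{ab}$ is flat. Its variations are local Lorentz transformations, so in a covariant theory its field equation follows from that of the vielbein. We therefore work locally in the Weitzenb\"ock gauge $\omega^{ab}=0$, where
\begin{equation}
T^a=de^a=\tfrac12T^a{}_{bc}\,e^b\wedge e^c~,\qquad \vol=e^1\wedge\cdots\wedge e^D~,
\end{equation}
and the covariant derivative of frame components is $\nabla_a=e_a{}^\mu\partial_\mu$. In terms of the contortion $K^{ab}=\omega^{ab}-\bar\omega^{ab}$ and of $\langle KK\rangle^{ab}=K^a{}_c\wedge K^{cb}$, the Lagrangian
\begin{equation}\label{TL}
T_{(n)}=\big(\langle KK\rangle-dK\big)^{n-1}\wedge\big((1-2n)\langle KK\rangle-(1-n)\,dK\big)\wedge E^{D-2n}
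\end{equation}
differs from (\ref{lovelock}) by an exact form \cite{GV}. The case $n=1$ is TEGR.

By a teleparallel theory we mean any Lagrangian
\begin{equation}\label{class}
\mathcal L=L(T,\nabla T,\dots,\nabla^sT)\,\vol~,
\end{equation}
where $T$ stands for the full tensor $T^a{}_{bc}$, $s$ is arbitrary, and $L$ is smooth and invariant under the connected Lorentz group. Parity is not imposed. For a matrix $h^a{}_\mu$ we write $\E(h)=h^a{}_\mu\,\delta S/\delta e^a{}_\mu$, with $S=\int\mathcal L$, and we call two Lagrangians equivalent if they have the same $\E$.

The theory is of second order if $\E$ contains at most second derivatives of $e^a{}_\mu$. At any point there are coordinates in which $e^a{}_\mu=\delta^a_\mu$ and the totally symmetrized first and second derivatives of $e^a{}_\mu$ vanish. The remaining ones are fixed by $T$ and $\nabla T$. Hence, the theory is of second order precisely when the frame components of its field equations are functions of $T$ and $\nabla T$.

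\section{The Teleparallel Lovelock Theorem}

We first construct second-order Lagrangians. Then we derive conditions on the leading part of any second-order field equation, solve them, and show that our Lagrangians provide all the solutions. Lorentz invariance is imposed only at the end.

\begin{itemize}

\item {A family of second-order Lagrangians}

Let $\psi^1,\dots,\psi^D$ be constants that anticommute with each other and with 1-forms. We omit the wedge symbol, and say that an $r$-form of degree $s$ in $\psi$ has bidegree $(r,s)$. Given a constant vector $v^a$, we define
\begin{equation}
\theta^a=T^a{}_{bc}\psi^be^c~,\quad \tau^a=\tfrac12T^a{}_{bc}\psi^b\psi^c~,\quad \chi^a=T^a{}_{bc}v^be^c~,\quad \sigma^a=T^a{}_{bc}v^b\psi^c~,
\end{equation}
and the odd quantities
\begin{equation}
Y^a=\chi^a+d\theta^a~,\qquad Z^a=\sigma^a+d\tau^a~.
\end{equation}
For any polynomial $G$ with constant coefficients we set
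\begin{equation}\label{family}
\mathcal L[G,v]=\Big[G\big(e^a,\psi^a,T^a,\theta^a,\tau^a,Y^a,Z^a\big)\Big]_{\rm top}~,
\end{equation}
where the bracket selects the $D$-form that multiplies $\psi^1\cdots\psi^D$. We call the arguments of $G$ the generators.

\textbf{Proposition 1.} \emph{The field equations of $\mathcal L[G,v]$ are of second order.}

\emph{Proof.} Let $\iota$ be the even derivation with $\iota e^a=\psi^a$ that annihilates functions and $\psi^a$. Let $\ell_\psi=\iota d-d\iota$, and let $\ell_v$ be the Lie derivative along $v^ae_a{}^\mu\partial_\mu$. On functions these act as $\psi^a\nabla_a$ and $v^a\nabla_a$, while $\ell_\psi e^a=\theta^a$ and $\ell_ve^a=\chi^a$. The odd derivation $\ell_\psi$ anticommutes with $d$, and the even derivation $\ell_v$ commutes with $d$. Both preserve the form degree and send $D$-forms to exact forms, so they can be integrated by parts.

With $\Theta^a=e^a+\psi^a$ we have
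\begin{equation}\label{Theta}
T^a+\theta^a+\tau^a=\tfrac12T^a{}_{bc}\Theta^b\Theta^c~,\qquad \chi^a+\sigma^a=T^a{}_{bc}v^b\Theta^c~.
\end{equation}
We write $\approx$ for equality up to terms quadratic in the undifferentiated torsion, and drop the index $a$. The Bianchi identity $\nabla_{[b}T^a{}_{cd]}\approx0$ gives $(d+\ell_\psi)(T+\theta+\tau)\approx0$ and $\ell_v(T+\theta+\tau)\approx(d+\ell_\psi)(\chi+\sigma)$. Separating bidegrees,
\begin{equation}
\ell_\psi T\approx-d\theta~,\quad \ell_\psi\theta\approx-d\tau~,\quad \ell_\psi\tau\approx0~,\quad \ell_v\theta\approx\ell_\psi\chi+d\sigma~,\quad \ell_v\tau\approx\ell_\psi\sigma~.
\end{equation}
Applying $d$, we see that the following expressions are of second order:
\begin{equation}\label{five}
d\ell_\psi T~,\quad d\ell_\psi\theta~,\quad d\ell_\psi\tau~,\quad d(\ell_\psi\chi-\ell_v\theta)~,\quad d(\ell_\psi\sigma-\ell_v\tau)~.
\end{equation}
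Now let $\Delta=d\ell_\psi-\ell_v$. Then
\begin{equation}
dY=d\chi~,\qquad \ell_\psi Y=\ell_\psi\chi-d\ell_\psi\theta~,\qquad \Delta Y=d(\ell_\psi\chi-\ell_v\theta)-\ell_v\chi~,
\end{equation}
and the same holds with $(Y,\chi,\theta)$ replaced by $(Z,\sigma,\tau)$. By (\ref{five}), the four expressions
\begin{equation}\label{four}
H~,\qquad dH~,\qquad \ell_\psi H~,\qquad \Delta H
\end{equation}
are of second order whenever $H$ is a generator. The same is true for every polynomial $H$ in the generators, because
\begin{equation}
\Delta(HH')=(\Delta H)H'+H\Delta H'\pm dH\,\ell_\psi H'\pm\ell_\psi H\,dH'~.
\end{equation}

Consider a variation $\delta e^a=h^a=h^a{}_be^b$, and put $\hat h^a=h^a{}_b\psi^b$ and $h_v^a=h^a{}_bv^b$. Let $O(h)$ denote terms linear in the undifferentiated $h^a{}_b$ with coefficients algebraic in the torsion. From $\delta T^a{}_{bc}=\nabla_bh^a{}_c-\nabla_ch^a{}_b+O(h)$ and (\ref{Theta}) we obtain
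\begin{align}
&\delta T=dh~,\qquad \delta\theta=\ell_\psi h+d\hat h+O(h)~,\qquad \delta\tau=\ell_\psi\hat h+O(h)~,\notag\\
&\delta Y=(d\ell_\psi+\ell_v)h-dh_v+O(h)+d\,O(h)~,\\
&\delta Z=(d\ell_\psi+\ell_v)\hat h-\ell_\psi h_v+O(h)+d\,O(h)~.\notag
\end{align}
In $\delta G$ each of these multiplies a polynomial $H$ in the generators. Integration by parts turns $\big((d\ell_\psi+\ell_v)x\big)H$ into $x\,\Delta H$. Hence the field equations are combinations of the expressions (\ref{four}), with coefficients algebraic in the torsion. $\square$

Let us count $Y$ and $Z$ with the bidegrees $(1,0)$ and $(0,1)$ of $\chi$ and $\sigma$. We denote by $\F_k$ the linear span of the Lagrangians (\ref{family}), for all $v$, with $G$ of bidegree $(D-k+1,D-k+1)$. Each of their terms contains exactly $k-1$ factors $d\theta$ or $d\tau$. The space $\F_k$ is finite-dimensional and is preserved by constant Lorentz transformations. Since it is a linear span, a product $v^{a_1}\cdots v^{a_m}$ may be replaced by any constant symmetric tensor.

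\item {The symbol of a second-order theory}

Let $\E$ be a generally covariant Euler-Lagrange expression of second order. We denote by $\E_0(h,h')$, $\E^\mu(h,h')$ and $\E^{\mu\nu}(h,h')$ the derivatives of $\E(h)$ with respect to $e$, $\partial_\mu e$ and $\partial_\mu\partial_\nu e$, contracted with a constant matrix $h'$. The symmetry of the second variation of the action gives the Helmholtz conditions
\begin{align}
\E^{\mu\nu}(h,h')&=\E^{\mu\nu}(h',h)~,\label{H1}\\
\E^\mu(h,h')+\E^\mu(h',h)&=2\,d_\nu\E^{\mu\nu}(h,h')~,\label{H2}\\
\E_0(h,h')-\E_0(h',h)&=\tfrac12\,d_\mu\big(\E^\mu(h,h')-\E^\mu(h',h)\big)~,\label{H3}
\end{align}
where $d_\mu$ is the total derivative. For a covector $p$, let $\partial_{ph}$ be the derivative with respect to $\partial_\mu e$ in the direction $p_\mu h$, and let $\partial_{pph}$ be the derivative with respect to $\partial_\mu\partial_\nu e$ in the direction $p_\mu p_\nu h$. Such directions span all first and second derivatives. Third derivatives must cancel in (\ref{H2}) and (\ref{H3}), so
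\begin{equation}\label{third}
p_\nu\,\partial_{pph''}\E^{\mu\nu}(h,h')=0~,\qquad \partial_{pph''}\big(\partial_{ph'}\E(h)-\partial_{ph}\E(h')\big)=0~.
\end{equation}

Consider
\begin{equation}\label{symbol}
C(p_1,\dots,p_k;h_0,\dots,h_k)=\partial_{p_1p_1h_1}\cdots\partial_{p_kp_kh_k}\E(h_0)~.
\end{equation}
It is quadratic in each $p_i$, and by the first equation in (\ref{third}) it is unchanged under $p_i\to p_i+tp_j$, $j\neq i$. So it vanishes when the $p_i$ are linearly dependent, and $\E$ is a polynomial of degree at most $D$ in the second derivatives. Moreover, a linear recombination of the $p_i$ multiplies $C$ by the square of its determinant. In particular $C$ is symmetric in the $p_i$ alone, and therefore in $h_1,\dots,h_k$ alone. By (\ref{H1}) it is symmetric in $h_0,\dots,h_k$. When no arguments are shown, all the $h_i$ are set equal to $h$.

Suppose that $\E$ has degree at most $k\geq1$, and evaluate (\ref{symbol}) at $e^a{}_\mu=\delta^a_\mu$. There the torsion equals $F^a_{\mu\nu}=\partial_\mu e^a{}_\nu-\partial_\nu e^a{}_\mu$, and $\nabla T$ equals $\partial F$ plus first-order terms. Hence $C$ depends on the vielbein only through $F$, and $\partial_{ph}$ acts on it as the derivative in the direction $\delta F^a=p\wedge h^a$. We call $C$ the symbol of degree $k$. It vanishes if and only if $\E$ has degree less than $k$, and it has four properties:

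(S1) Under $p_i\to\sum_jg_{ij}p_j$ it is multiplied by $(\det g)^2$.

(S2) It vanishes if some $h_i$ has the form $\xi^a p_{j\mu}$.

(S3) $\partial_{p_jh'}C(p;h_0,\dots,h_k)$ is symmetric in $h',h_0,\dots,h_k$.

(S4) For every covector $q$,
\begin{equation}\label{S4}
2\,\partial_{qh}C=\sum_{j=1}^k\partial_{p_jh}\Big(q_\mu\frac{\partial C}{\partial p_{j\mu}}\Big)~.
\end{equation}

We have already shown (S1). For (S2) we may take $i=j$ by symmetry. Then $p_jp_jh_j$ is totally symmetric in its lower indices and does not change $\nabla T$. Property (S3) follows from the second equation in (\ref{third}). To obtain (S4), set $h'=h$ in (\ref{H2}), contract with $q_\mu$ and apply $\prod_j\partial_{p_jp_jh}$. Since $\E^{\mu\nu}$ has degree at most $k-1$, only the part $\partial_\nu\partial_\rho e\cdot\partial/\partial(\partial_\rho e)$ of $d_\nu$ contributes, and this gives (\ref{S4}).

We denote by $\Sigma_k$ the space of all functions $C$ that are quadratic in each $p_i$, symmetric and multilinear in the $h_i$, smooth in $F$, and obey (S1)--(S4).

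The symbols of $\F_k$ can be computed in flat space. Let $G$ be a monomial with $N$ factors other than $e$ and $\psi$, and put $e^a=dx^a+A^a$. The Lagrangian starts at order $A^N$, with the term $L^\flat(F,\partial F)$ obtained by replacing $T\to F=dA$ and $\nabla\to\partial$. So $\E=\E^\flat+O(A^N)$, where $\E^\flat$ is the Euler-Lagrange expression of $L^\flat$ and has order $A^{N-1}$. At $e^a{}_\mu=\delta^a_\mu$ each monomial of $\E$ carries $N+k-1$ derivatives in total. By Proposition 1, a monomial with $j$ second derivatives has $N+k-1-j$ factors. Thus $j\leq k$, and the terms with $j=k$ form $\E^\flat$.

The group $GL(D)$ acts on the lower indices of $p$, $h$, $F$ and $\partial$, leaving the upper frame index untouched. It preserves $\Sigma_k$. It also preserves the span of the $L^\flat$, since it only transforms $v$ and the explicit factors $e$ and $\psi$ in $G$. The map $L^\flat\mapsto C$ commutes with this action. Therefore, the symbols of $\F_k$ form a subrepresentation of $\Sigma_k$.

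\item {Classification of the symbols}

We use standard facts on polynomial representations of $GL(D)$ \cite{FH}. A polynomial has weight $w=(w_1,\dots,w_D)$ if the lower index $\mu$ occurs $w_\mu$ times in each monomial. It is a highest weight vector if, in addition, it is annihilated by the derivations $J_{\mu\nu}$, $\mu<\nu$, which replace an index $\nu$ by $\mu$. In that case $w_1\geq\dots\geq w_D$, and it generates the irreducible representation $S_w$ whose Young diagram has rows $w_\mu$. Every polynomial representation is generated by its highest weight vectors.

From now on $i,j\leq k$ and $\alpha,\beta>k$, and $\ve_\mu$ is the covector $dx^\mu$. For a symbol $C$ we put $\hat C=C|_{p_i=\ve_i}$. We denote by $M_\kappa$ the space of polynomials in $F^a_{1\alpha}$ and $F^a_{\alpha\beta}$ that are highest weight vectors of weight $\kappa$ for the group $GL(D-k+1)$ acting on the indices $1,k+1,\dots,D$.

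\textbf{Lemma.} \emph{Let $k\geq1$, and let $C\in\Sigma_k$ be a polynomial highest weight vector. Its weight has the form $(m+2,2^{k-1},\lambda)$ with $m\geq0$, and}
\begin{equation}\label{CP}
\hat C=(\partial_{\ve_1h})^{k+1}P
\end{equation}
\emph{for a unique $P\in M_{(m+k+1,\lambda)}$. The polynomial $P$ determines $C$.}

\emph{Proof.} The group generated by the $J_{\mu\nu}$ leaves $C$ invariant, and it moves the span of $\ve_1,\dots,\ve_k$ over a dense set of $k$-planes. By (S1), $\hat C$ determines $C$.

By (S2), $\hat C$ contains only the components $h^a{}_\alpha$, so we set $h^a{}_i=0$. By (S3) and (S2) together, it does not depend on $F_{ij}$. It is annihilated by $J_{ij}$ and $J_{\alpha\beta}$, and it is homogeneous of some degree $m$ in the $F_{i\alpha}$. By (S3), the expression
\begin{equation}\label{totsym}
\partial_{\ve_{i_1}h'_1}\cdots\partial_{\ve_{i_m}h'_m}\hat C(h_0,\dots,h_k)
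\end{equation}
is symmetric in all its $m+k+1$ matrices. Since derivatives commute, it is also symmetric in $i_1,\dots,i_m$. So, under $GL(k)$, $\hat C$ lies in a sum of copies of the $m$-th symmetric power, whose highest weight is $(m,0,\dots,0)$. Hence $\hat C$ does not contain $F_{i\alpha}$ for $i\geq2$, and the weight of $C$ is as stated. The symmetry of (\ref{totsym}) gives (\ref{CP}) with a unique $P$ of degree $m+k+1$ in $F_{1\alpha}$. This $P$ has weight $(m+k+1,\lambda)$ and is annihilated by the $J_{\alpha\beta}$.

It remains to prove that $J_{1\alpha}P=0$. At $p_i=\ve_i$ and $h^a{}_i=0$, the condition $J_{j\alpha}C=0$ reads $\partial C/\partial p_{j\alpha}=-J_{j\alpha}\hat C$, where $J_{j\alpha}$ now acts on $F$ only. We insert this in (\ref{S4}) with $q=\ve_\alpha$ and use $[\partial_{\ve_jh},J_{j\alpha}]=\partial_{\ve_\alpha h}$ for each $j$. The result is
\begin{equation}
(k+2)\,\partial_{\ve_\alpha h}\hat C+J_{1\alpha}\partial_{\ve_1h}\hat C=0~.
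\end{equation}
By (\ref{CP}) and the same commutator, the left-hand side equals $(\partial_{\ve_1h})^{k+2}J_{1\alpha}P$. Now $h$ is arbitrary, and $J_{1\alpha}P$ is homogeneous of degree $m+k+2\geq k+2$ in $F_{1\alpha}$. So $J_{1\alpha}P=0$. $\square$

For $k\geq2$ the second row of the diagram has length two, so $\lambda$ has at most two columns. It also has at most $D-k$ rows. If $P$ has degree $t$ in $F_{\alpha\beta}$, counting the indices greater than $k$ gives
\begin{equation}\label{bound}
m+k+1+2t=|\lambda|\leq2(D-k)~.
\end{equation}
This inequality is the reason why the list of theories is finite. For $k=1$ there is no such restriction, which leaves room for an arbitrary function.

\textbf{Proposition 2.} \emph{(a) For $k\geq2$, every element of $\Sigma_k$ is the symbol of a Lagrangian in $\F_k$, and}
\begin{equation}\label{decomp}
\Sigma_k\cong\bigoplus_{m\geq0,\ \lambda}S_{(m+2,2^{k-1},\lambda)}\otimes M_{(m+k+1,\lambda)}~.
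\end{equation}
\emph{Here $\lambda$ has at most two columns and $D-k$ rows, and the sum is finite by (\ref{bound}). The first factor carries the lower indices and the second the upper ones.}

\emph{(b) Every element of $\Sigma_1$ is the symbol $-(\partial_{ph})^2f$ of a Lagrangian $f(T^a{}_{bc})\,\vol$ with $f$ smooth.}

\emph{Proof.} Each of the conditions (S1)--(S4) has coefficients independent of $F$ and involves $F$-derivatives of a single order. So each homogeneous term of the Taylor series of $C\in\Sigma_k$, about any point, again belongs to $\Sigma_k$.

(a) By (\ref{bound}), a polynomial element of $\Sigma_k$ has degree $m+t\leq2D-3k-1$ in $F$. Hence all higher derivatives of a smooth element vanish everywhere, and it is a polynomial. By the Lemma, the highest weight vectors of weight $(m+2,2^{k-1},\lambda)$ embed in $M_{(m+k+1,\lambda)}$, and this embedding commutes with linear transformations of the upper index. In Appendix A we construct, for every $P\in M_{(m+k+1,\lambda)}$, a Lagrangian in $\F_k$ whose symbol is a highest weight vector satisfying (\ref{CP}). This proves (\ref{decomp}). It also shows that the subrepresentation formed by the symbols of $\F_k$ contains every highest weight vector, so it equals $\Sigma_k$.

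(b) If $C$ is a polynomial highest weight vector, the Lemma gives $C=(\partial_{ph})^2P$, because both sides are highest weight vectors with the same $\hat C$. Thus (b) holds for all polynomial $C$. For smooth $C$ we use the Ehrenpreis-Malgrange theorem \cite{Hormander}. It states that a constant-coefficient system $\mathsf Pf=C$ on a convex open set has a smooth solution if $\mathsf QC=0$ for every constant-coefficient operator $\mathsf Q$ with $\mathsf{QP}=0$. We take $\mathsf P=-(\partial_{ph})^2$. To evaluate $\mathsf QC$ at a point we may replace $C$ by a Taylor polynomial of high enough order. That polynomial lies in the image of $\mathsf P$, so $\mathsf QC=0$. $\square$

As a check, note that the Lemma does not use the range of the upper index. For a single 2-form $F$, every highest weight has $\kappa_1=\kappa_2$, whereas we need $\kappa_1\geq3$ and $\kappa_2\leq2$. So there are no symbols with $k\geq2$, in agreement with the no-go theorem of Ref.~\cite{DGMW}.

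\item {The most general second-order theory}

The Lorentz group acts on $\Sigma_k$ through the upper and lower indices simultaneously. Let $\Sigma_k^{\rm inv}$ be the invariant subspace, and define
\begin{equation}\label{nD}
n_D=\sum_{2\leq k\leq(2D-1)/3}\dim\Sigma_k^{\rm inv}~.
\end{equation}
By (\ref{bound}), $\Sigma_k=0$ for larger $k$. For $D\geq3$ the finite-dimensional representations of the connected Lorentz group are completely reducible. So every element of $\Sigma_k^{\rm inv}$ is the symbol of a Lorentz-invariant Lagrangian in $\F_k$. We choose invariant Lagrangians $\G_1,\dots,\G_{n_D}$ in the spaces $\F_k$ whose symbols form bases of the spaces $\Sigma_k^{\rm inv}$, $k\geq2$.

\textbf{Theorem.} \emph{Let $D\geq3$. A teleparallel theory (\ref{class}) has second-order field equations if and only if it is equivalent to (\ref{main}), with $f$ smooth and Lorentz invariant. The constants $\alpha_i$ are uniquely determined. The degree of the field equations in the second derivatives of the vielbein is at most $(2D-1)/3$, and every integer degree up to this bound occurs.}

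\emph{Proof.} The Lagrangian (\ref{main}) has second-order equations by Proposition 1. Conversely, let $\E$ be of second order and of degree $k$.

If $k\geq2$, its symbol lies in $\Sigma_k^{\rm inv}$. There is a unique combination of the $\G_i\in\F_k$ whose subtraction lowers the degree. Repeating this step we reach $k\leq1$. The term $f\,\vol$ does not affect the symbols with $k\geq2$, so the $\alpha_i$ are unique.

If $k=1$, Proposition 2(b) gives a function $f$ with the same symbol. It is fixed up to the space $\mathcal N$ of solutions of $(\partial_{ph})^2f=0$. For such a solution $\partial_{ph}\partial_{ph'}f=0$, so $\partial_{p_1h_1}\cdots\partial_{p_jh_j}f$ is antisymmetric in the $p$'s and vanishes for $j>D$. Hence $\mathcal N+\mathbb Rf$ is a finite-dimensional representation of the Lorentz group, and by complete reducibility $f$ can be chosen invariant. Subtracting $f\,\vol$ we reach $k=0$.

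If $k=0$, Eq.~(\ref{H2}) gives $\partial_{ph'}\E(h)=-\partial_{ph}\E(h')$. Then $\partial_{p_1h_1}\cdots\partial_{p_Dh_D}\E(h_0)$ changes sign under $h_0\leftrightarrow h_j$, and so it vanishes for $h_0=\xi^ap_{j\mu}$. For generic $p_1,\dots,p_D$ these matrices span all matrices. Therefore $\E=\sum_{j<D}\E_{(j)}$, with $\E_{(j)}$ of degree $j$ in $T^a{}_{bc}$. Under a constant rescaling of the vielbein, $\E_{(j)}$ is homogeneous of degree $D-1-j$, so it obeys the Helmholtz conditions by itself. These conditions and Euler's identity imply that the density $\E_{(j)}(h=e)$ has the Euler-Lagrange expression $(D-j)\E_{(j)}$. This density is $\det(e^a{}_\mu)$ times an invariant polynomial in $T^a{}_{bc}$, and $D-j\neq0$. So the remainder can be absorbed in $f$.

Finally, let $2\leq k\leq(2D-1)/3$. We take $m=t=0$, and $\lambda$ with two columns of total length $k+1$ whose lengths differ by at most one. It fits in $D-k$ rows. For $t=0$ the Cauchy formula gives $M_{(|\lambda|,\lambda)}\cong S_\lambda$. The two factors in (\ref{decomp}) are then two-column representations with the same difference of column lengths. If the difference is zero, each contains a Lorentz scalar, given by an antisymmetrized power of the metric. If it is one, each contains a vector, given by such a power times a vector. In both cases $\Sigma_k^{\rm inv}\neq0$. The degrees $0$ and $1$ are realized by the cosmological term and TEGR. $\square$

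Some models are defined only on a connected Lorentz-invariant open set of values of $T^a{}_{bc}$. The same proof then gives the same $\G_i$ with unique $\alpha_i$, and a function $f$, not necessarily invariant, on each convex open subset.

The Lagrangians (\ref{TL}) with $2\leq n<D/2$ supply one element of each space $\Sigma_n^{\rm inv}$. They supply none in the range $D/2\leq k\leq(2D-1)/3$. Also, a Lagrangian $L(T,\nabla T)$ of degree $j$ in $\nabla T$ has equations of degree at most $j+1$ in the second derivatives. So the number $k-1$ of differentiated factors in $\F_k$ is the least possible.

\item {Three, four and five dimensions}

For $D=3$ the sum (\ref{nD}) is empty. Every second-order theory is equivalent to $f(T^a{}_{bc})\,\vol$.

For $D=4$, Eq.~(\ref{bound}) leaves only $k=2$, $t=0$ and $m=0,1$, so that
\begin{equation}
\Sigma_2\cong\big(S_{(2,2,2,1)}\otimes S_{(2,1)}\big)\oplus\big(S_{(3,2,2,2)}\otimes S_{(2,2)}\big)~.
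\end{equation}
Under the Lorentz group the first factor of each summand is a vector. The representation $S_{(2,1)}=\mathbf{16}\oplus\mathbf 4$ contains one vector, and $S_{(2,2)}=\mathbf{10}\oplus\mathbf 9\oplus\mathbf 1$ contains none. Hence $n_4=1$. The choice $G=\theta^a\theta_aY^b\psi_b$ gives, up to a sign,
\begin{equation}\label{G4}
\G=\epsilon^{abcd}\,\theta^f{}_a\wedge\theta_{fb}\wedge d\theta_{cd}~,\qquad \theta^a{}_b=T^a{}_{bc}\,e^c~,
\end{equation}
with $\epsilon^{1234}=1$. In an arbitrary gauge $d$ is replaced by the covariant exterior derivative.

To see that the symbol of (\ref{G4}) is not zero, take $e^i=dx^i$ for $i=1,2$ and $e^\alpha=\exp(u)\,dx^\alpha$ for $\alpha=3,4$, with $u=u(x^1,x^2)$. Subscripts on $u$ denote derivatives. The nonzero forms are $\theta^\alpha{}_i=u_ie^\alpha$ and $\theta^\alpha{}_\beta=-\delta^\alpha_\beta\,du$, and we find
\begin{equation}
\G=-4\exp(2u)\big(u_1^2u_{22}-2u_1u_2u_{12}+u_2^2u_{11}\big)\,d^4x~.
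\end{equation}
The variation with respect to $u$ gives $24\exp(2u)(u_{11}u_{22}-u_{12}^2)$ plus terms at most linear in the $u_{ij}$. Therefore, the most general second-order teleparallel Lagrangian in four dimensions is, up to equivalence,
\begin{equation}\label{4D}
\mathcal L=f(T^a{}_{bc})\,\vol+\alpha\,\epsilon^{abcd}\,\theta^f{}_a\wedge\theta_{fb}\wedge d\theta_{cd}~.
\end{equation}
The new term has four derivatives, like the Gauss-Bonnet term, but it is not topological. Being cubic in the torsion, it does not change the linearized equations about the torsion-free Minkowski vielbein.

For $D=5$ the count is carried out in Appendix B and gives $n_5=9$. Three invariants have four derivatives, and one of them can be chosen equivalent to the Gauss-Bonnet term modulo $f$. Three have five derivatives and are parity odd. Three have six derivatives, and one of these gives equations cubic in the second derivatives, a degree that Lovelock gravity first reaches in seven dimensions.

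\end{itemize}

\section{Conclusions}

We have extended the teleparallel equivalent of Lovelock gravity \cite{GV} to a classification of all teleparallel theories with second-order field equations. Apart from an arbitrary function of the torsion tensor, there are finitely many couplings in each dimension. They all come from the Lagrangians (\ref{family}) and are counted by (\ref{decomp}) and (\ref{nD}). In four dimensions the result is (\ref{4D}), so the theories algebraic in the torsion miss exactly one term.

The theorem concerns the order of the equations. It does not settle the number of degrees of freedom or their stability, which are already delicate questions in $f(T)$ gravity \cite{Review}. The Hamiltonian analysis of (\ref{4D}), its black hole solutions and the extension to nonmetricity remain to be studied.

\appendix

\section{}

Here we complete the proof of Proposition 2(a). Let $k\geq2$. The diagram $(m+k+1,\lambda)$ has two columns of lengths $r\geq s\geq1$, followed by $n=m+k-1$ columns of length one. By Schur-Weyl duality, the highest weight vectors in a tensor power are spanned by products of column antisymmetrizers \cite{FH}. Polynomials in $F$ form a quotient of a sum of tensor powers. So $M_{(m+k+1,\lambda)}$ is spanned by products of $F$'s, with fixed upper indices, in which $r$ lower indices are antisymmetrized over the values $1,k+1,\dots,k+r-1$, another $s$ over the values $1,k+1,\dots,k+s-1$, and the remaining $n$ are equal to $1$.

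We contract the first group of indices with $e$, the second with $\psi$ and the third with $v^b=\delta^b_1$. Each nonzero factor $F$ then becomes one of $T,\theta,\tau,\chi,\sigma$. Put
\begin{equation}
\Omega=e^{k+1}\cdots e^{k+r-1}\,\psi^{k+1}\cdots\psi^{k+s-1}~.
\end{equation}
Up to a numerical factor, each spanning polynomial is the coefficient $P_W$ of $e^1\psi^1\Omega$ in a monomial $W(T,\theta,\tau,\chi,\sigma)$ of bidegree $(r,s)$ with $n$ factors $\chi$ or $\sigma$.

Let $L_W$ be the coefficient of $e^1\psi^1\cdots e^k\psi^k\,\Omega$ in $W(T,\theta,\tau,Y,Z)$. Multiplying $W$ by the missing $e$'s and $\psi$'s shows that $L_W\vol\in\F_k$. In $L_W^\flat$ one group of lower indices is antisymmetrized over $1,\dots,k+r-1$, another over $1,\dots,k+s-1$, and the remaining $n-(k-1)=m$ indices equal $1$. Thus $L^\flat_W$ has weight $(m+2,2^{k-1},\lambda)$ and is annihilated by all the $J_{\mu\nu}$, $\mu<\nu$. The same holds for its symbol $C$. Let $P$ be the polynomial that the Lemma associates with $C$. We will show that $P=-P_W$.

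We evaluate $L^\flat_W$ on $F^a=\bar F^a+du\wedge h^a$, where $u=u(x^1,\dots,x^k)$, and $\bar F^a$ and $h^a$ are constant and have only components with lower indices greater than $k$. With $e^\mu=dx^\mu$, $\ell_\psi u=u_i\psi^i$ and $U=u_{ij}e^i\psi^j$, the generators are
\begin{align}
&T=\bar T+du\,h~,\qquad \theta=\bar\theta+du\,\hat h+(\ell_\psi u)\,h~,\qquad \tau=\bar\tau+(\ell_\psi u)\,\hat h~,\notag\\
&Y=(u_1+U)\,h~,\qquad Z=(u_1+U)\,\hat h~.
\end{align}
Consequently,
\begin{equation}
W=(u_1+U)^n\big(W_{00}+du\,W_{10}+(\ell_\psi u)\,W_{01}+du\,(\ell_\psi u)\,W_{11}\big)~,
\end{equation}
where the four coefficients are constant and contain only $e^\alpha$ and $\psi^\alpha$. Only $W_{11}$ has the bidegree of $\Omega$. The choice $u=x^1$ shows that the coefficient of $\Omega$ in $W_{11}$ is $P_W(h,\bar F)$, the value of $P_W$ at $F_{1\alpha}=h_\alpha$ and $F_{\alpha\beta}=\bar F_{\alpha\beta}$.

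Let $\mathcal H=\det(u_{ij})$, and let $c^{ij}$ be the cofactor matrix of $u_{ij}$. Since
\begin{equation}
U^{k-1}du\,(\ell_\psi u)=(k-1)!\;c^{ij}u_iu_j\;e^1\psi^1\cdots e^k\psi^k~,
\end{equation}
we obtain
\begin{equation}
L_W^\flat=\frac{n!}{m!}\,P_W(h,\bar F)\,u_1^m\,c^{ij}u_iu_j~.
\end{equation}
The identities $\partial_ic^{ij}=0$ and $c^{ij}u_{jl}=\delta^i_l\mathcal H$ give
\begin{equation}
\partial_i\big(u_1^mc^{ij}u_j\big)=(m+k)\,u_1^m\mathcal H~,\qquad \delta\big(u_1^m\mathcal H\big)=\partial_j\big(u_1^mc^{ij}\delta u_i\big)~.
\end{equation}
By the first, $u_1^mc^{ij}u_iu_j$ equals $-(m+k)\,u\,u_1^m\mathcal H$ up to a divergence. By both, the variational derivative of $u\,u_1^m\mathcal H$ is $(m+k+1)\,u_1^m\mathcal H$. Nothing depends on $x^\alpha$, so the variational derivative with respect to $u$ is $\E^\flat(h)$. Hence
\begin{equation}\label{A1}
\E^\flat(h)=-\frac{(m+k+1)!}{m!}\,P_W(h,\bar F)\,u_1^m\,\mathcal H~.
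\end{equation}

We can also compute $\E^\flat(h)$ from its symbol. It is homogeneous of degree $k$ in the second derivatives, which here are $u_{ij}h$. Writing $u_{ij}=\sum_{l=1}^kt_l\,p_{li}p_{lj}$ and using (S1) and (\ref{CP}), we get
\begin{equation}\label{A2}
\E^\flat(h)=t_1\cdots t_k\,C=\hat C\,\mathcal H=\frac{(m+k+1)!}{m!}\,P(h,\bar F)\,u_1^m\,\mathcal H~.
\end{equation}
Since $h$ and $\bar F$ are arbitrary, (\ref{A1}) and (\ref{A2}) give $P=-P_W$. The $P_W$ span $M_{(m+k+1,\lambda)}$, so every element of this space is attained.

\section{}

Here we evaluate (\ref{nD}) for $D=5$. We write $(w)$ for $S_w$, and $[w]$ for the traceless irreducible representation of the Lorentz group. By (\ref{bound}), either $k=2$ and $t=0,1$, or $k=3$ and $t=0$. For $t=0$ we have $M=(\lambda)$. For $t=1$ we need $M_{(3,2,2,1)}$ and $M_{(4,2,2,2)}$.

Consider the polynomials cubic in $F_{1\alpha}$ and linear in $F_{\alpha\beta}$. By the Cauchy and Pieri formulas, the representation $(2,2,1)$ of $GL(3)$ occurs in them with multiplicity space $\big((2,1)+(1,1,1)\big)\otimes(1)$. By the branching rule from $GL(4)$ to $GL(3)$, the same space is $M_{(3,2,2,1)}+M_{(4,2,2)}+M_{(4,2,1,1)}$. The last two summands have $t=0$ and equal $(2,2)$ and $(2,1,1)$. In the same way, the polynomials quartic in $F_{1\alpha}$ and linear in $F_{\alpha\beta}$ give, for the representation $(2,2,2)$, the relation $(2,1,1)\otimes(1)=M_{(4,2,2,2)}+(2,2,1)$. Therefore,
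\begin{equation}
M_{(3,2,2,1)}=(3,1)+(2,1,1)+(1,1,1,1)~,\qquad M_{(4,2,2,2)}=(3,1,1)+(2,1,1,1)~.
\end{equation}

The Lorentz content of each factor is found by removing traces and dualizing columns longer than two. The number of invariants in $S\otimes M$ is the number of pairs of equal constituents:

\begin{center}
\small
\begin{tabular}{cclllc}
\hline\hline
$k$ & $t$ & $S$ & Content of $S$ & Content of $M$ & Invariants\\
\hline
2&0&$(2,2,1,1,1)$&$[1,1]$&$[1,1]$&1\\
2&0&$(2,2,2,1)$&$[2,1]+[1]$&$[2,1]+[1]$&2\\
2&0&$(3,2,2,1,1)$&$[2,1]+[1,1]$&$[2,1]+[1,1]$&2\\
2&0&$(3,2,2,2)$&$[3]+[2,1]+[1]$&$[2,2]+[2]+[0]$&0\\
2&0&$(4,2,2,2,1)$&$[3]+[2,1]+[1]$&$[2,2]+[2,1]+[1]$&2\\
2&0&$(5,2,2,2,2)$&$[3]+[1]$&$[2,2]+[2]+[0]$&0\\
2&1&$(2,2,2,2,1)$&$[1]$&$[3,1]+[2,1]+[2]+2[1,1]+[1]$&1\\
2&1&$(3,2,2,2,2)$&$[1]$&$[3,1]+[2,1]+[2]+2[1,1]$&0\\
3&0&$(2,2,2,2,2)$&$[0]$&$[2,2]+[2]+[0]$&1\\
\hline\hline
\end{tabular}
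\end{center}

The total is $n_5=9$. The corresponding Lagrangian has $m+t+2k$ derivatives, which gives three invariants each with four, five and six derivatives. The reflection $e^a\to-e^a$ reverses the orientation in five dimensions, and it multiplies the scalar $L$ by $(-1)^{m+t}$. So the three invariants with five derivatives are the parity-odd ones.

\begin{thebibliography}{99}
\bibitem{Lovelock} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{Hayashi} K.~Hayashi and T.~Shirafuji, Phys. Rev. D {\bf 19}, 3524 (1979).
\bibitem{Review} S.~Bahamonde {\it et al.}, ``Teleparallel gravity: from theory to cosmology,'' arXiv:2106.13793.
\bibitem{Ferraro} R.~Ferraro and F.~Fiorini, Phys. Rev. D {\bf 75}, 084031 (2007).
\bibitem{BBK} S.~Bahamonde, C.~G.~B\"ohmer and M.~Kr\v{s}\v{s}\'ak, Phys. Lett. B {\bf 775}, 37 (2017).
\bibitem{BDL} S.~Bahamonde, K.~F.~Dialektopoulos and J.~Levi Said, ``Can Horndeski theory be recast using teleparallel gravity?,'' arXiv:1904.10791.
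\bibitem{Kofinas} G.~Kofinas and E.~N.~Saridakis, ``Teleparallel equivalent of Gauss-Bonnet gravity and its modifications,'' arXiv:1404.2249.
\bibitem{GV} P.~A.~Gonz\'alez and Y.~V\'asquez, ``Teleparallel equivalent of Lovelock gravity,'' arXiv:1508.01174.
\bibitem{Astudillo} N.~Astudillo-Neira and P.~Salgado, ``Teleparallel equivalent of higher dimensional gravity theories,'' arXiv:1703.07831.
\bibitem{Armaleo} J.~M.~Armaleo, S.~Bahamonde, G.~Trenkler and L.~G.~Trombetta, ``Symmetric teleparallel Gauss-Bonnet gravity and its extensions,'' arXiv:2308.07299.
\bibitem{GRV} P.~A.~Gonz\'alez, S.~Reyes and Y.~V\'asquez, ``Teleparallel equivalent of Lovelock gravity, generalizations and cosmological applications,'' arXiv:1905.07633.
\bibitem{BBW} S.~Bahamonde, C.~G.~B\"ohmer and M.~Wright, Phys. Rev. D {\bf 92}, 104042 (2015).
\bibitem{Mardones} A.~Mardones and J.~Zanelli, Class. Quantum Grav. {\bf 8}, 1545 (1991).
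\bibitem{Martinez} J.~N.~Mart\'inez, Y.~Rodr\'iguez and J.~F.~Rodr\'iguez-Ruiz, ``Towards the metric-affine Lovelock's gravity,'' arXiv:2612.13608.
\bibitem{DDE} C.~Deffayet, S.~Deser and G.~Esposito-Far\`ese, Phys. Rev. D {\bf 82}, 061501 (2010).
\bibitem{CKRS} A.~Chatzistavrakidis, F.~S.~Khoo, D.~Roest and P.~Schupp, ``Tensor Galileons and gravity,'' arXiv:1612.05991.
\bibitem{DGSZ} C.~Deffayet, X.~Gao, D.~A.~Steer and G.~Zahariade, Phys. Rev. D {\bf 84}, 064039 (2011).
\bibitem{AD} I.~M.~Anderson and T.~Duchamp, Amer. J. Math. {\bf 102}, 781 (1980).
\bibitem{DGMW} C.~Deffayet, A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu, S.~Mukohyama and Y.~Wang, ``A no-go theorem for generalized vector Galileons on flat spacetime,'' arXiv:1312.6690.
\bibitem{DGMS} C.~Deffayet, S.~Garcia-Saenz, S.~Mukohyama and V.~Sivanesan, ``Classifying Galileon $p$-form theories,'' arXiv:1704.02980.
\bibitem{FH} W.~Fulton and J.~Harris, {\it Representation Theory: A First Course} (Springer, 1991), Lectures 6 and 15.
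\bibitem{Hormander} L.~H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed. (North-Holland, 1990), Sec.~7.6.
\end{thebibliography}

\end{document}
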